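\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P^1}
\newcommand{\g}{\mathfrak g}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbf G}
\newcommand{\ii}{\mathrm i}
\newcommand{\vl}{{\vec\lambda}}
\newcommand{\vr}{{\vec\rho}}
\newcommand{\CB}{\mathcal V^\dagger_{\vec\lambda,k}}
\newcommand{\KZ}{\nabla^{\mathrm{KZ}}}
\newcommand{\Hit}{{}^\delta\nabla^{\mathrm H}}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\Ad}{Ad}
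\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{The Schlesinger equations identify the Hitchin and\\
Knizhnik--Zamolodchikov connections in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Andersen and Henke that, in
genus zero and for every simple simply connected group, the
metaplectic-corrected Hitchin connection is projectively equivalent to the
Knizhnik--Zamolodchikov connection. The connections are compared on the locus of
parabolic bundles whose underlying bundle is trivial. One differentiation of the
Schlesinger equations shows that their second-order symbols agree there. A
dimension count shows that every holomorphic first-order operator on this locus
is a constant. The proof works at a single level and gives an explicit bound on
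the number of auxiliary marked points.
\end{abstract}

\section{Introduction}

Two connections describe how the state spaces of Chern--Simons theory
\cite{Witten} vary with the complex structure of a surface. The Hitchin
connection \cite{ADW,Hitchin90} comes from the geometric quantisation of the
moduli space of flat connections, and its metaplectic-corrected form was
constructed in \cite{AGL}. The Knizhnik--Zamolodchikov (KZ) connection \cite{KZ}
comes from conformal field theory and acts on the conformal blocks of a marked
sphere \cite{TUY}. The underlying vector bundles are identified by Pauly's
isomorphism \cite{Pauly,LS}.

The main theorem of Andersen and Henke \cite{AH} is that in genus zero this
identification respects the connections, up to a scalar one-form. To formulate
it, they append $m$ marked points of weight zero, shift every weight by the Weyl
vector and the level by the dual Coxeter number, and take the
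metaplectic-corrected Hitchin connection of the resulting moduli space for large
$m$. We give a new proof of their theorem, which is Theorem~\ref{thm:main}
below. It comes with an explicit bound on $m$, and it does not need their
assumption that the unshifted moduli space has smooth points.

The proof takes place on the open set $U$ of parabolic bundles whose underlying
bundle is trivial, and it rests on two observations. First, a point of $U$ is a
Fuchsian system with unitary monodromy. When the marked points move, its
residues obey the Schlesinger equations. Applying $\bar\partial$ to these
equations gives the variation of the complex structure, which is the symbol of
the Hitchin connection, and the result is the symbol of the KZ connection
(Proposition~\ref{prop:symbol}). Second, $U$ is the quotient of a product of
flag varieties from which only a subset of codimension at least three has been
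removed. It therefore carries no holomorphic vector fields and no non-constant
holomorphic functions (Lemma~\ref{lem:constant}). So the two connections differ
by a constant, and their lower-order terms never have to be computed.

The use of $U$ and of the Borel--Weil theorem follows \cite{AH}. The argument
there derives a formula for the KZ operator on a symplectic quotient, compares
the two connections for all powers of the line bundle at once, and then excludes
poles along the complement of $U$. None of these three steps is needed here, and
no result proved in \cite{AH} is used. We quote from the literature the
constructions that define the two connections and the map between their bundles,
together with standard theorems of complex geometry. The hypotheses under which
the Hitchin connection exists are checked in Proposition~\ref{prop:exists}.

The plan of matching symbols and then removing the lower-order terms by a
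vanishing theorem goes back to \cite{Hitchin90,vGdJ}. Laszlo \cite{Laszlo} used
it for closed surfaces. Biswas, Mukhopadhyay and Wentworth \cite{BMW1,BMW2}
constructed an algebraic heat operator for parabolic bundles, using equivariant
bundles on a Galois cover, and identified it with the connection of \cite{TUY}
by way of the Sugawara tensor. They also realised the KZ connection on the locus
of trivial bundles. The present proof uses neither heat operator theory nor the
Sugawara tensor. Special cases for $\mathrm{SU}(2)$ were treated in
\cite{Andersen,Egsgaard}.

That the KZ equations quantise the Schlesinger equations is due to Reshetikhin
\cite{Reshetikhin} and Harnad \cite{Harnad}. The residue formula for the
symplectic form on Fuchsian systems is known from \cite{AM,Hitchin97}, and
Meneses and Takhtajan \cite{MT} used the Fuchsian systems of unitary connections
to study the K\"ahler form. The two classical formulas that we need are
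rederived in Lemma~\ref{lem:classical}, since the signs and constants matter.

\section{The Knizhnik--Zamolodchikov connection}\label{sec:KZ}

Let $K$ be a compact, simple, simply connected Lie group with maximal torus $T$.
Let $G$ be its complexification, $\g$ the Lie algebra of $G$, $B\supset T$ a
Borel subgroup and $F=G/B$. Let $\langle\cdot,\cdot\rangle$ be the invariant
complex bilinear form on $\g$ for which the highest root has
$\langle\theta,\theta\rangle=2$. We use it to regard weights as elements of the
Cartan subalgebra of $\g$. Write $\rho$ for the Weyl vector and $h$ for the dual
Coxeter number.

Fix a level $k\ge1$ and put $\kappa=k+h$. Fix $n\ge3$ dominant weights
$\lambda_1,\dots,\lambda_n$ with $\langle\lambda_j,\theta\rangle\le k$ whose sum
lies in the root lattice. Append $m$ zero weights to obtain
$\vl=(\lambda_1,\dots,\lambda_N)$, where $N=n+m$. Let $L_\vl$ be the Borel--Weil
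line bundle over $F^N$. Then $V_\vl=H^0(F^N,L_\vl)$ is the tensor product of the
irreducible representations labelled by $\lambda_1,\dots,\lambda_n$. Whether the
labels refer to these representations or to their duals is a convention that
will play no role.

Let $\T$ be the Teichm\"uller space of the sphere with $N$ marked points. (The
tangent directions included in \cite{AH} do not affect anything below.) Our
assertions are local on $\T$, so we represent $\sigma\in\T$ by distinct points
$z_1,\dots,z_N\in\C$ depending smoothly on $\sigma$. For a real vector field $V$
on $\T$, write $V[\,\cdot\,]$ for the derivative along $V$ and set
\[
c_{jl}=c_{lj}=\frac{V[z_j]-V[z_l]}{z_j-z_l}.
\]

\begin{definition}
The \emph{KZ connection} in the trivial bundle with fibre $V_\vl^\g$ is
\begin{equation}\label{eq:KZ}
\KZ_V=V-\frac1\kappa\sum_{j<l}c_{jl}\,\Omega^{jl},
\qquad \Omega^{jl}=\sum_b e_b^{(j)}e_b^{(l)},
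\end{equation}
where $(e_b)$ is an orthonormal basis of $\g$ and $e_b^{(j)}$ acts on the $j$th
factor.
\end{definition}

The terms with $l>n$ vanish on $V_\vl$, so this is the pullback of the
$n$-point connection. A M\"obius transformation depending on $\sigma$ changes
$c_{jl}$ by a term of the form $t_j+t_l$. Since $\sum_{l\ne j}\Omega^{jl}$ is a
scalar on invariants, this does not change the projective class of $\KZ$. The
form $\langle\cdot,\cdot\rangle$ is negative definite on the Lie algebra of $K$.
A real orthonormal basis of that Lie algebra, as used in \cite{AH}, thus gives
$-\Omega^{jl}$, which accounts for the opposite sign there.

\begin{thm}[\cite{TUY}]\label{thm:TUY}
The connection $\KZ$ is flat. The spaces of conformal blocks of level $k$ (the
covacua of \cite{AH}) form a subbundle $\CB$ of the trivial $V_\vl^\g$-bundle,
and $\KZ$ preserves it.
\end{thm}

Each $e_b^{(j)}$ acts on local holomorphic sections of $L_\vl$ as a first-order
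differential operator. Hence $\Omega^{jl}$ is a holomorphic differential
operator of order two, and it commutes with the diagonal action of $G$. For
$x=(x_j)\in F^N$, let $\mathfrak b_{x_j}\subset\g$ be the stabiliser of $x_j$
and $\mathfrak n_{x_j}$ its nilradical. We identify $T_x^*F^N$ with
$\bigoplus_j\mathfrak n_{x_j}$ by letting $p=(p_j)$ take the value
$\sum_j\langle p_j,\xi_j\rangle$ on the tangent vector $(\xi_j\cdot x_j)_j$.
Then $p$ annihilates the diagonal orbit if and only if $\sum_jp_j=0$, and
\begin{equation}\label{eq:KZsymbol}
\text{the principal symbol of $\Omega^{jl}$ at $p$ is }\langle p_j,p_l\rangle .
\end{equation}

\section{The moduli space and its family of complex structures}

Put $\mu_j=(\lambda_j+\rho)/\kappa$. Every positive root $\alpha$ satisfies
$\frac13\le\langle\alpha,\lambda_j+\rho\rangle\le
\langle\theta,\lambda_j+\rho\rangle\le\kappa-1$. Hence
\begin{equation}\label{eq:alcove}
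\varepsilon\le\alpha(\mu_j)\le1-\varepsilon,
\qquad\text{where }\varepsilon=\frac1{3\kappa}.
\end{equation}
From now on $m$ is so large that
\begin{equation}\label{eq:large}
N\ge\max\{12\kappa,\ \dim G+3\}.
\end{equation}

Let $\Sigma^\circ$ be the sphere with the $N$ marked points removed. Let
$\mathcal M$ be the moduli space of flat $K$-connections on $\Sigma^\circ$ whose
anticlockwise holonomy around the $j$th point is conjugate to
$\exp(-2\pi\ii\mu_j)$. Let $X\subset\mathcal M$ be the irreducible locus, where
the stabiliser is the centre. A tangent vector to $X$ is a class in the twisted
cohomology $H^1(\Sigma^\circ,\ad)$ that has a compactly supported representative
\cite{BG}. The Atiyah--Bott form of level $\kappa$ is
\begin{equation}\label{eq:omega}
\omega(Y,Y')=-\frac{\kappa}{2\pi}\int_{\Sigma^\circ}\langle\eta\wedge\eta'\rangle,
\end{equation}
where $\eta,\eta'$ represent $Y,Y'$ and $\eta$ has compact support. We extend it
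complex bilinearly.

Given $\sigma\in\T$, such a flat connection extends to a logarithmic connection
on a holomorphic $G$-bundle over $\CP$ whose residue at $z_j$ is conjugate to
$\mu_j$. The residue determines a flag at $z_j$, namely the Borel subalgebra
spanned by the eigenspaces of its adjoint action with non-negative eigenvalue.
The result is a parabolic bundle with weights $\mu_j$, which depends smoothly on
the flat connection and on $\sigma$.

\begin{thm}[Mehta--Seshadri theorem \cite{MS,BR,TW}]\label{thm:MS}
The moduli space $\mathscr M_\sigma$ of semistable parabolic $G$-bundles with
weights $\mu_j$ is an irreducible projective variety, locally the quotient of a
smooth variety by a reductive group. The construction above is a homeomorphism
$\mathcal M\to\mathscr M_\sigma$. It maps $X$ diffeomorphically onto the
Zariski-open set $X_\sigma$ of regularly stable bundles, that is, stable bundles
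with automorphism group $Z(G)$. The induced complex structures $J_\sigma$ form a
smooth family of K\"ahler structures on $(X,\omega)$.
\end{thm}

As in \cite{AGL}, the variation of the complex structure is recorded by the
smooth section $\GG(V)$ of $S^2T^{1,0}X_\sigma$ defined by
\begin{equation}\label{eq:G}
V[J]\,W=\GG(V)\bigl(\omega(\,\cdot\,,W)\bigr)
\qquad\text{for }W\in T^{0,1}X_\sigma .
\end{equation}

\section{The locus of trivial bundles}

A point $x\in F^N$ is a parabolic structure on the trivial bundle over $\CP$.
Let $\tU_\sigma\subset F^N$ be the Zariski-open set of regularly stable ones.
The trivial bundle is rigid and has automorphism group $G$. The classifying map
is therefore a principal $G/Z(G)$-bundle
\[
q:\tU_\sigma\longrightarrow U_\sigma
\]
over a Zariski-open subset $U_\sigma\subset X_\sigma$.

\begin{lemma}\label{lem:codim}
The complement of $\tU_\sigma$ in $F^N$ has codimension at least $3$. In
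particular, $U_\sigma$ is non-empty and hence dense in $X_\sigma$.
\end{lemma}

\begin{proof}
A non-central $g\in G$ fixes a proper subvariety of $F$. So the points of $F^N$
with a non-central automorphism lie in codimension at least $N-\dim G\ge3$.

It remains to consider the points $x$ that are not stable. A reduction of the
trivial bundle to a maximal parabolic subgroup $P$ is a map
$\psi:\CP\to Q=G/P$. Put $d=\deg\psi^*TQ\ge0$. Choose a maximal torus fixing
both $x_j$ and $\psi(z_j)$, and let $R_j$ be the set of its weights on
$T_{\psi(z_j)}Q$, regarded as roots by means of the Borel subgroup $x_j$. Let
$r_j$ be the number of negative roots in $R_j$. Then $r_j$ is the codimension of
the $G$-orbit of $(x_j,\psi(z_j))$ in $F\times Q$.

Stability means that the parabolic degree
$d+\sum_j\sum_{\alpha\in R_j}\alpha(\mu_j)$ is positive for all $P$ and $\psi$
\cite[\S2.1]{TW}. By \eqref{eq:alcove}, $-\alpha(\mu_j)$ is at most
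$1-\varepsilon$ for negative $\alpha$ and at most $-\varepsilon$ for positive
$\alpha$. So if $\psi$ violates stability, then
\[
d\le\sum_jr_j-N\varepsilon\dim Q .
\]
This leaves finitely many possibilities for $P$, for $d$ and for the $N$ orbits.
Fix one. As $TQ$ is globally generated, the maps $\psi$ form a family of
dimension at most $h^0(\psi^*TQ)=d+\dim Q$. For each $\psi$, the points $x$ in
the prescribed orbits have codimension $\sum_jr_j$. Hence the points $x$ that
arise lie in codimension at least
\[
\sum_jr_j-d-\dim Q\ \ge\ (N\varepsilon-1)\dim Q\ \ge\ 3 . \qedhere
\]
\end{proof}

We use the following form of the Riemann extension theorem.

\begin{thm}[Scheja \cite{Scheja}]\label{thm:scheja}
Let $M$ be a connected Cohen--Macaulay complex space, for example a manifold,
and let $M'\subset M$ be the complement of a closed analytic subset of
codimension at least $3$. For every vector bundle $E$ on $M$, restriction gives
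isomorphisms $H^0(M,E)\cong H^0(M',E)$ and $H^1(M,E)\cong H^1(M',E)$.
\end{thm}

\begin{lemma}\label{lem:constant}
Every holomorphic differential operator of order at most one on a line bundle
over $U_\sigma$ is multiplication by a constant.
\end{lemma}

\begin{proof}
The symbol of the operator is a holomorphic vector field $Z$ on $U_\sigma$.
Consider the exact sequence
\[
0\to\g\otimes\OO\to T\tU_\sigma\to q^*TU_\sigma\to0 .
\]
By Lemma~\ref{lem:codim} and Theorem~\ref{thm:scheja},
$H^1(\tU_\sigma,\OO)=H^1(F^N,\OO)=0$. So $Z$ lifts to $\tU_\sigma$, and by the
same two results the lift extends to $F^N$. After averaging over $K$, the lift
is $G$-invariant. But $H^0(F^N,TF^N)=H^0(F,TF)^{\oplus N}$, and
$H^0(F,TF)^G=(\g/\mathfrak b)^B=0$ because $\g/\mathfrak b$ has no zero weight.
Thus $Z=0$, and the operator is multiplication by a holomorphic function. Its
pullback to $\tU_\sigma$ extends to the compact manifold $F^N$, so it is
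constant.
\end{proof}

\section{The variation of the complex structure}\label{sec:variation}

Fix $\sigma_0\in\T$ and $x^0\in\tU_{\sigma_0}$. Choose a slice through $x^0$,
that is, a small complex submanifold $S\subset F^N$ whose tangent space is
complementary to that of the orbit. For $(a,\sigma)\in X\times\T$ near
$(q(x^0),\sigma_0)$, the associated holomorphic bundle is still trivial. We
trivialise it, smoothly in $(a,\sigma)$, so that its tuple of flags
$x(a,\sigma)$ lies in $S$. For each $\sigma$, the map $x(\,\cdot\,,\sigma)$ is
then a holomorphic chart on $X_\sigma$, inverse to $q|_S$.

In this trivialisation the flat connection is a Fuchsian system
\[
d_A=d+A\,dw,\qquad A=\sum_j\frac{A_j}{w-z_j},\qquad\sum_jA_j=0 .
\]
By the definition of the logarithmic extension, a multivalued flat frame $\Phi$
has the form
\begin{equation}\label{eq:local}
\Phi=g_j(w)\,(w-z_j)^{-\mu_j}\,C_j
\end{equation}
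near $z_j$, where $g_j$ is holomorphic with values in $G$, and $C_j\in K$. We
choose all these data smoothly in $(a,\sigma)$, with the monodromy of $\Phi$ and
the $C_j$ depending on $a$ alone. We have $A_j=\Ad_{g_j(z_j)}\mu_j$ and
$x_j=g_j(z_j)B$. In particular $A_j\in\mathfrak b_{x_j}$, and an infinitesimal
variation $[\xi,A_j]$ of $A_j$ moves $x_j$ by $\xi\cdot x_j$.

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item[(a)] \textup{(Schlesinger equations \cite{Schlesinger})} At fixed $a$,
there is a $\zeta\in\g$, independent of $j$, such that
\[
V[A_j]=\Bigl[\zeta-\sum_{l\ne j}c_{jl}A_l,\ A_j\Bigr].
\]
\item[(b)] \textup{(cf.\ \cite{AM,Hitchin97})} Let $Y,Y'$ be complex tangent
vectors to $X$ at $a$, and write $Y[A_j]=[\xi_j,A_j]$. Then
\[
\omega(Y,Y')=\ii\kappa\sum_j\langle\xi_j,Y'[A_j]\rangle .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The monodromy does not depend on $\sigma$, so $\Theta=V[\Phi]\Phi^{-1}$ is a
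single-valued holomorphic function of $w\in\CP\setminus\{z_1,\dots,z_N\}$. Its
principal parts are given by \eqref{eq:local}, so
$\Theta=\zeta+\sum_lV[z_l]A_l/(w-z_l)$ for some $\zeta\in\g$. Differentiating
$\partial_w\Phi=-A\Phi$ along $V$ gives $V[A]=-\partial_w\Theta+[\Theta,A]$. Now
take the residue at $z_j$.

(b) Over $\Sigma^\circ$, the connection $d_A$ is complex gauge equivalent to the
unitary one. So $Y$ and $Y'$ are represented by $\eta=Y[A]\,dw$ and
$\eta'=Y'[A]\,dw$. Put $u_j=Y[g_j]g_j^{-1}$. By \eqref{eq:local}, we have
$\eta=-d_Au_j$ near $z_j$ and $Y[A_j]=[u_j(z_j),A_j]$. We may take
$\xi_j=u_j(z_j)$, since the centraliser of $A_j$ is orthogonal to
$Y'[A_j]\in[\g,A_j]$. Let $\chi_j$ be a cut-off function equal to $1$ near
$z_j$. Then $\eta+d_A\sum_j\chi_ju_j$ is a compactly supported representative of
$Y$. Only its $(0,1)$-part pairs with $\eta'$, so \eqref{eq:omega} and Stokes'
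theorem give
\[
\omega(Y,Y')=-\frac\kappa{2\pi}\sum_j\int\bar\partial\chi_j\wedge
\langle u_j,\eta'\rangle
=\ii\kappa\sum_j\operatorname*{Res}_{z_j}\langle u_j,\eta'\rangle
=\ii\kappa\sum_j\langle\xi_j,Y'[A_j]\rangle . \qedhere
\]
\end{proof}

\begin{prop}\label{prop:symbol}
Identify a holomorphic covector on $U_\sigma$ with its pullback $p=(p_j)$ to
$\tU_\sigma$. Then
\[
\frac14\,\GG(V)(p,p)=-\frac1\kappa\sum_{j<l}c_{jl}\langle p_j,p_l\rangle .
\]
\end{prop}

\begin{proof}
Let $f$ be a holomorphic function on $S$, extended to a neighbourhood so as to
be constant along the orbits. Its differential $p=(p_j)$ is holomorphic along
$S$ and satisfies $\sum_jp_j=0$. Every covector on $U_\sigma$ arises in this
way. The function $\varphi(a,\sigma)=f(x(a,\sigma))$ is holomorphic on each
$X_\sigma$. By Lemma~\ref{lem:classical}(a), in which $\zeta$ contributes
$\sum_j\langle p_j,\zeta\rangle=0$,
\begin{equation}\label{eq:Vphi}
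V[\varphi]=-\sum_{j\ne l}c_{jl}\langle p_j,A_l\rangle ,
\end{equation}
where the sum is over ordered pairs.

At a given point, let $W\in T^{0,1}X_\sigma$ be the vector with
$\omega(\,\cdot\,,W)=d\varphi$. Since $x$ is holomorphic, $W[x]=0$. Hence
$W[p_j]=0$ and $W[A_j]\in[\mathfrak b_{x_j},A_j]\subset\mathfrak n_{x_j}$. So
$(\ii\kappa\,W[A_j])_j$ is a covector on $F^N$ at $x$. It annihilates the orbit
because $\sum_jA_j=0$, and it agrees with $p$ on $T_xS$ by
Lemma~\ref{lem:classical}(b). Therefore
\begin{equation}\label{eq:WA}
\ii\kappa\,W[A_j]=p_j .
\end{equation}

Finally, differentiate the Cauchy--Riemann equation
$d\varphi\circ J=\ii\,d\varphi$ along $V$ and evaluate on $W$. Since
$JW=-\ii W$, this gives $d\varphi(V[J]W)=2\ii\,W[V[\varphi]]$. By \eqref{eq:G},
\eqref{eq:Vphi} and \eqref{eq:WA},
\[
\GG(V)(p,p)=d\varphi(V[J]W)
=-2\ii\sum_{j\ne l}c_{jl}\langle p_j,W[A_l]\rangle
=-\frac4\kappa\sum_{j<l}c_{jl}\langle p_j,p_l\rangle . \qedhere
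\]
\end{proof}

\section{The metaplectic-corrected Hitchin connection}

This section recalls the remaining objects in the statement of the main theorem
and checks that the Hitchin connection exists.

Assume that $N\rho$ lies in the root lattice. This holds when $N$ is even, as is
arranged in \cite{AH}, and it is needed only for the following two line bundles
to exist. The first is the Chern--Simons prequantum bundle $\mathcal L$ over
$X$, with curvature $-\ii\omega$ \cite{MW}. The second is the square root
$\delta_\sigma$ of the canonical bundle of $X_\sigma$. Put
$\LL_\sigma=\mathcal L\otimes\delta_\sigma$. These form a smooth line bundle
$\LL$ over $X\times\T$, and the metaplectic-corrected quantum bundle
${}^\delta H$ over $\T$ has fibres $H^0(X_\sigma,\LL_\sigma)$.

Let $\mathfrak M_B$ be the stack of $G$-bundles with full flags at the $N$
points. Let $\mathfrak L_{\vec\nu,\ell}$ be its line bundle with weights
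$\vec\nu$ and level $\ell$ \cite{LS}, whose pullback to $F^N$ is $L_{\vec\nu}$.
Write $\vr=(\rho,\dots,\rho)$. Over $X_\sigma$, the bundle $\mathcal L$ is
identified with the descent of $\mathfrak L_{\vl+\vr,\kappa}$ \cite{DW,AHJMM},
and $\delta_\sigma$ with the descent of $\mathfrak L_{-\vr,-h}$ \cite{KN,LS}.
So $\LL_\sigma$ is the descent of $\mathfrak L_{\vl,k}$. These identifications,
made smoothly in $\sigma$, are part of the data in which the theorem of
\cite{AH} is stated, and we fix them.

Pauly's isomorphism \cite{Pauly,LS} turns a conformal block into a section of
$\mathfrak L_{\vl,k}$ over the stack of parabolic bundles at the first $n$
points. Pulling this section back to $\mathfrak M_B$ and restricting it to
$X_\sigma$ defines the bundle map
\[
\Psi:\CB\longrightarrow{}^\delta H
\]
of \cite{AH}. Pauly's isomorphism is induced by uniformising the stack by the
affine Grassmannian, whose base point is the trivial bundle. Restriction to the
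trivial bundle is thus evaluation on the vacuum vector, which is the inclusion
$\CB\subset V_\vl^\g$. Hence
\begin{equation}\label{eq:Psi}
q^*\LL_\sigma=L_\vl|_{\tU_\sigma}\quad\text{equivariantly},
\qquad\text{and}\qquad q^*\Psi(v)=v|_{\tU_\sigma}.
\end{equation}
In particular $\Psi$ is injective. Nothing else about $\Psi$ will be used.

The next result is the main theorem of \cite{AGL}. We apply it to the first
power of $\mathcal L$, since the level is contained in $\omega$. The signs are
those that go with \eqref{eq:G}, as in Theorem~1 of the arXiv version.

\begin{thm}[\cite{AGL}]\label{thm:AGL}
Suppose that $\GG(V)$ is holomorphic for all $V$ (the family is \emph{rigid})
and that $H^{0,1}(X_\sigma)=0$ for all $\sigma$. Then there is a one-form
$\beta\in\Omega^1(\T,C^\infty(X))$, obtained by solving a
$\bar\partial$-equation on $X_\sigma$, such that
\begin{equation}\label{eq:Hitchin}
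\Hit_V=\nabla^r_V+\frac14\bigl(\Delta_{\GG(V)}+\beta(V)\bigr)
\end{equation}
preserves holomorphic sections. Here the reference connection $\nabla^r$ is a
connection in the line bundle $\LL$ over $X\times\T$, and
$\Delta_{\GG(V)}=\Tr\nabla\GG(V)\nabla$ is a second-order operator along
$X_\sigma$ with symbol $\GG(V)$.
\end{thm}

The verification in \cite{AGL} is a pointwise computation. So
\eqref{eq:Hitchin} takes any smooth family of \emph{locally defined} holomorphic
sections to another such family. The connection $\Hit$ in ${}^\delta H$ is the
\emph{metaplectic-corrected Hitchin connection}.

\begin{prop}\label{prop:exists}
Under the bound \eqref{eq:large}, the hypotheses of Theorem~\ref{thm:AGL} hold.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:symbol}, the smooth tensor $\GG(V)$ is holomorphic on
the dense set $U_\sigma$, and hence everywhere.

By Theorem~\ref{thm:MS} and the Hochster--Roberts theorem \cite{HR},
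$\mathscr M_\sigma$ is normal and Cohen--Macaulay. It is unirational because $q$
is dominant. A resolution of singularities therefore has $H^1(\OO)=0$, and so
$H^1(\mathscr M_\sigma,\OO)=0$ by normality and the Leray spectral sequence. By
Theorem~\ref{thm:scheja}, it remains to show that
$\mathscr M_\sigma\setminus X_\sigma$ has codimension at least $3$.

Up to conjugation, the $N$ holonomies of a reducible connection lie in the
centraliser $K'$ of a non-central element of $T$. There are finitely many such
subgroups $K'$, and they are connected. A conjugacy class of $K$ meets $K'$ in
finitely many classes of $K'$, each of real dimension at most
$\dim K'/T\le2\dim_\C F-2$. So the reducible locus has real dimension at most
$2N(\dim_\C F-1)$. Since $\dim_\C X_\sigma=N\dim_\C F-\dim G$, its complex
codimension is at least $N-\dim G\ge3$.
\end{proof}

\section{Projective equivalence of the two connections}

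We can now state and prove the main theorem of \cite{AH}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $n\ge3$, and let $\lambda_1,\dots,\lambda_n$ be dominant weights with
$\langle\lambda_j,\theta\rangle\le k$ whose sum lies in the root lattice. Append
$m$ zero weights, where
\[
n+m\ge\max\{12(k+h),\ \dim G+3\}
\]
and $(n+m)\rho$ lies in the root lattice, for instance because $n+m$ is even.
Then the metaplectic-corrected Hitchin connection for the weights $\vl+\vr$ and
level $k+h$ exists, preserves $\im\Psi\cong\CB$, and is projectively equivalent
there to the KZ connection. That is, there is a scalar one-form $\gamma$ on $\T$
such that
\begin{equation}\label{eq:main}
\Hit_V\Psi(v)=\Psi(\KZ_Vv)+\gamma(V)\,\Psi(v)
\end{equation}
for all local sections $v$ of $\CB$.
\end{thm}

\begin{proof}
The connection exists by Proposition~\ref{prop:exists}. By \eqref{eq:Psi}, the
local holomorphic sections of $\LL_\sigma$ over $U_\sigma$ are the $G$-invariant
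local holomorphic sections of $L_\vl$. The operators $\Omega^{jl}$ preserve
these. So \eqref{eq:KZ} and \eqref{eq:Hitchin} both act on smooth families of
such sections.

Choose a slice $S$ as in Section~\ref{sec:variation}, holomorphic coordinates
$y^r$ on $S$ and a holomorphic frame of $L_\vl|_S$. Then $(y,\sigma)$ are local
coordinates on $X\times\T$, and a family of sections is a smooth function
$s(y,\sigma)$ that is holomorphic in $y$. Antiholomorphic derivatives annihilate
$s$. So each of the two connections acts on $s$ as the derivative along $V$ at
fixed $y$, plus an operator of order at most two in the $\partial/\partial y^r$
with smooth coefficients. By \eqref{eq:KZsymbol} and
Proposition~\ref{prop:symbol}, the two second-order symbols agree. Therefore
\[
(\Hit_V-\KZ_V)\,s=\sum_rb^r\frac{\partial s}{\partial y^r}+b^0s
\]
for smooth functions $b^0,b^r$. The left-hand side is holomorphic in $y$, so
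taking $s=1$ and $s=y^r$ shows that $b^0$ and the $b^r$ are holomorphic in $y$.

The difference $\Hit_V-\KZ_V$ is defined independently of the choices and
involves no derivative in $\sigma$. For each $\sigma$ it is thus a holomorphic
operator of order at most one on $\LL_\sigma$ over the whole of $U_\sigma$. By
Lemma~\ref{lem:constant} it is a constant $\gamma(V)$. This constant equals
$b^0$, so it is linear in $V$ and smooth in $\sigma$.

Now take $s=\Psi(v)$. By Theorem~\ref{thm:TUY}, $\KZ_Vv$ is again a section of
$\CB$, so \eqref{eq:Psi} gives \eqref{eq:main} over $U_\sigma$. Both sides are
holomorphic sections over $X_\sigma$, and $U_\sigma$ is dense, so they agree
everywhere.
\end{proof}

Since the KZ connection is flat and involves only the first $n$ points, the
following is immediate.

\begin{corollary}
The connection that $\Hit$ induces in $\CB$, and hence through Pauly's
isomorphism in the Verlinde bundle of level $k$, is projectively flat. Its
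projective class does not depend on the number or the positions of the auxiliary
points.
\end{corollary}

\end{document}
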